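# Second-Order Bi-Scalar Sources for Maxwell's Equations: A Proof of Horndeski's Conjecture and Its Extension to Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

This paper determines the currents, built from a metric and two scalar fields, that can act as the source in Maxwell's equations in a second-order, variational, charge conserving theory. Horndeski found those of first degree in the second derivatives, and conjectured that in four dimensions all of them arise from four particular Lagrangians. We prove the conjecture for currents that are smooth for all values of the fields. We also prove it locally for currents defined only where the scalar gradients span a non-degenerate plane. The proof gives an explicit classification in every dimension $n\ge4$. On the region where the gradients span a timelike plane the conjecture fails globally, and we find all the exceptions. Along the way we classify the parity-even conserved second-order currents without any assumption on the other field equations.

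## Section 1: Introduction

Horndeski [1] observed that adding $g^{1/2}\varphi_a\xi_bF^{ab}$ to the Maxwell Lagrangian $L_M$ makes two scalar fields $\varphi,\xi$ the source of the electromagnetic field. The source is identically conserved and does not involve the vector potential $A_i$, and all the field equations are of second order. He asked which other sources have these properties.

We use the conventions of [1], on an oriented space of dimension $n\geq4$ and any signature. Put $\varphi^1:=\varphi$, $\varphi^2:=\xi$ and

$$\omega_{ab}:=\varphi_{[a}\xi_{b]},\qquad X^{IJ}:=g^{ab}\varphi^I_a\varphi^J_b=\begin{pmatrix}X&Z\\Z&Y\end{pmatrix},\qquad \Delta:=XY-Z^2 .$$

When $\Delta\ne0$, $X_{IJ}$ is the inverse matrix. For a function $f(\varphi,\xi,X,Y,Z)$ we write $f_{,I}:=\partial f/\partial\varphi^I$ and

$$f_{,11}:=f_X,\qquad f_{,22}:=f_Y,\qquad f_{,12}=f_{,21}:=\tfrac12f_Z .$$

A *current* is a smooth vector density concomitant $D^i$ of $g_{ab},\varphi,\xi$ and their first two derivatives. It is *conserved* if $D^i{}_{|i}=0$ identically. It is *admissible* if, in addition, all Euler-Lagrange expressions of $A_iD^i$ are of second order.

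The admissible currents are exactly those of Horndeski's problem. Indeed, suppose that $L$ has second-order field equations, and that $D^i:=E^i(L)=\delta L/\delta A_i$ is conserved and independent of $A_i$ and its derivatives. Then $L':=L-A_iD^i$ has $E^i(L')=0$, so by the Helmholtz conditions its other Euler-Lagrange expressions do not involve $A_i$. Those of $A_iD^i$ are linear in $A_i$. Setting $A_i=0$ shows that both sets are of second order.

Theorem 2 of [1] gives the admissible currents of first degree in the second derivatives when $n=4$. The Conjecture in Section 3 of [1] proposes four Lagrangians for the general case. They are modelled on the bi-scalar-tensor Lagrangians of [2-4], and their coefficients obey the symmetry conditions of Padilla and Sivanesan [5]. Related couplings of a single scalar to $F_{ab}$ are studied in [6,7]. General results on identically closed forms [8,9] produce superpotentials, but do not say which of them give second-order field equations.

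To state our result, define for $0\le w\le n-2$

$$\mathcal L_w:=g^{1/2}\delta^{abc_1\dots c_w}_{pqd_1\dots d_w}\,\omega_{ab}F^{pq}\sum_{k+2\ell=w}\frac{(-8)^{\lfloor k/2\rfloor}}{k!\,\ell!}\,K^{(w)}_{I_1\dots I_k}\,\varphi^{I_1}{}_{c_1}{}^{d_1}\cdots\varphi^{I_k}{}_{c_k}{}^{d_k}\,R_{c_{k+1}c_{k+2}}{}^{d_{k+1}d_{k+2}}\cdots R_{c_{w-1}c_w}{}^{d_{w-1}d_w}. \tag{1}$$

The coefficients are functions of $\varphi,\xi,X,Y,Z$, generated by

$$K^{(w)}_{I_1\dots I_kIJ}=K^{(w)}_{I_1\dots I_k,IJ} \tag{2}$$

from one function $K$ when $w$ is even, and from a pair $(K_1,K_2)$ when $w$ is odd. For $w=0$ the function is arbitrary. Otherwise we require

$$K_{XY}=\tfrac14K_{ZZ}\quad(w\text{ even}),\qquad K_{1Z}=2K_{2X},\quad K_{2Z}=2K_{1Y}\quad(w\text{ odd}). \tag{3}$$

In the terminology of [1], $K$ is a BST function and $(K_1,K_2)$ is a conjugate pair. When $n=4$ we also put $\mathcal L_{\rm odd}:=\widetilde Kg^{1/2}\omega_{ab}{*F}^{ab}$, with $\widetilde K(\varphi,\xi,X,Y,Z)$ arbitrary. When $n>4$ we put $\mathcal L_{\rm odd}:=0$.

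The domain of the current matters. Second derivatives will always be unrestricted. A *regular domain* is a connected open set $U$ of attainable values of $(\varphi,\xi,X,Y,Z)$ on which $\Delta\neq0$.

**Theorem 1:** Let $n\ge4$, and let $D^i$ be a current which is either

(a) smooth for all values of the fields, or

(b) defined over a regular domain $U'\times U''$, where $U'$ is a simply connected set of values of $(\varphi,\xi)$ and $U''$ is a simply connected set of values of $(X,Y,Z)$.

Then $D^i$ is admissible if and only if

$$D^i=E^i(\mathcal L_0+\dots+\mathcal L_{n-2}+\mathcal L_{\rm odd}).$$

In case (a) the coefficient functions are smooth on $\mathbb R^5$ and satisfy (3) at all attainable values. In case (b) they are smooth and satisfy (3) on $U'\times U''$.

For $n=4$, the Lagrangians $\tfrac12\mathcal L_0$, $\mathcal L_{\rm odd}$, $\mathcal L_1$ and $\mathcal L_2$ are the $L_{01}$, $L_{03}$, $L_{15}'$ and $L_*'$ of [1]. So Theorem 1 proves the Conjecture. (Its opening assertion, that there is no explicit dependence on $A_a$, is already Lemma 7 of [1].)

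The main step, in Section 3, is to show that a parity-even conserved current is determined by its values on warped products. This reduces conservation to a problem about closed one-forms in a plane. Section 4 completes the proof, and Section 5 shows that some hypothesis on the domain is necessary.

## Section 2: The Structure of Conserved Currents

We work in an oriented orthonormal coframe $e^a$. By Thomas's replacement theorem (Lemma 9 of [1]), a second-order concomitant is an $SO(g)$-equivariant function of $\varphi^I$, $p^I_a:=\varphi^I_a$, $\varphi^I_{ab}$ and $R_{abcd}$. Let $\nabla$ be the exterior covariant derivative, so that $\nabla p^I_a=\varphi^I_{ab}e^b$, and let $R_{ab}:=\frac12R_{abcd}e^c\wedge e^d$ denote the curvature two-forms. Then

$$\nabla e^a=0,\quad \nabla R_{ab}=0,\quad \nabla\nabla p^I_a=R_a{}^bp^I_b,\quad \nabla p^I_a\wedge e^a=0,\quad R_{ab}\wedge e^b=0. \tag{4}$$

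We identify $D^i$ with the $(n-1)$-form $\mathcal J$ defined by $A\wedge\mathcal J=A_iD^i\,d^nx$. Conservation means $d\mathcal J=0$, and the Lagrangian $F\wedge\mathcal B$ has current $d\mathcal B$.

A form concomitant is *even* if its Hodge dual is independent of the orientation, and *odd* if its Hodge dual changes sign with the orientation. Every current is the sum of an even and an odd part. Each part inherits conservation and admissibility.

Let us differentiate a concomitant $k$ times in directions $\delta\varphi^I_{ab}=v_av_b$, one field at a time, and $\ell$ times in directions $\delta R_{abcd}=(v\wedge v')_{ab}(v\wedge v')_{cd}$, using new covectors each time. The result $T(v_1,\dots,v_w)$, where $w=k+2\ell$, is quadratic in each covector. We call it a *symbol*. The chosen directions span the space of second derivatives. The curvature direction is symmetric in $v,v'$, and up to a constant it is the effect of $\delta g_{ab,cd}=v'_av'_bv_cv_d$.

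We need the following division property. If $T$ is a $q$-form, $q<n$, depending polynomially on $v_1,\dots,v_w$, then

$$v_i\wedge T=0\ \text{ for all } i\quad\Longrightarrow\quad T=v_1\wedge\dots\wedge v_w\wedge Q,\ \text{ with } Q \text{ polynomial}. \tag{5}$$

This follows from Saito's theorem [10], which says that $v_1\wedge\dots\wedge v_{s+1}\wedge Q=0$ implies $Q=\sum v_i\wedge Q_i$, provided that the degree of the form $Q$ is less than the depth of the ideal of maximal minors of $v_1,\dots,v_{s+1}$. For independent variables that depth is $n-s$. So if $T=v_1\wedge\dots\wedge v_s\wedge Q$, the theorem applies because $q-s<n-s$, and it makes $T$ divisible by $v_1\wedge\dots\wedge v_{s+1}$. Induction gives (5).

Our first lemma is a covariant version of a result known for null divergences [11,12].

**Lemma 1:** Let $\mathcal B$ be a second-order $q$-form concomitant, $q<n$, such that $d\mathcal B$ is also of second order. Then $\mathcal B$ is a polynomial in the forms $e^a$, $\nabla p^I_a$, $R_{ab}$, with smooth equivariant coefficients depending on $\varphi^I,p^I_a$.

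**Proof:** The third derivatives drop out of $d\mathcal B$ precisely when each first derivative of $\mathcal B$ in the above directions is annihilated by $v\wedge$. Hence every symbol satisfies (5). In particular the symbols with $w>q$ vanish, and $\mathcal B$ is a polynomial in the second derivatives.

We may take $Q$ to be linear in each covector, and skew in the two covectors of each curvature direction. The symbols of $\nabla p_a$ and $R_{ab}$ are $v_av$ and $(v\wedge v')_{ab}\,v\wedge v'$. So $T$ is, up to a constant, the symbol of

$$\nabla p^{I_1}_{a_1}\wedge\dots\wedge\nabla p^{I_k}_{a_k}\wedge R_{a_{k+1}a_{k+2}}\wedge\dots\wedge R_{a_{w-1}a_w}\wedge Q^{a_1\dots a_w}_{I_1\dots I_k}. \tag{6}$$

The linear map from coefficients $Q$ to forms is $O(g)$-equivariant. By complete reducibility it has an equivariant right inverse on its image, which provides smooth equivariant coefficients. ■

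We call an $(n-1)$-form *skew* if it is a sum of terms (6) in which $Q$ is totally skew in $a_1,\dots,a_w$. This corresponds to the Property T of [1], which is based on Lovelock's Property S.

**Lemma 2:** A conserved current is admissible if and only if it is skew.

**Proof:** Let $y$ denote any of the fields $g_{ab},\varphi,\xi$, and let $d_a$ be the total derivative. Then

$$E_y(A_iD^i)=A_iE_y(D^i)+A_{i,a}\Big(2d_b\frac{\partial D^i}{\partial y_{,ab}}-\frac{\partial D^i}{\partial y_{,a}}\Big)+A_{i,ab}\frac{\partial D^i}{\partial y_{,ab}} .$$

For constant $A_i$ the Lagrangian is a divergence, so $E_y(D^i)=0$. Thus $D^i$ is admissible exactly when $d_b(\partial D^i/\partial y_{,ab})$ contains no third derivatives. This means that

$$v_bv_cv_d\,\frac{\partial^2D^i}{\partial y_{,ab}\,\partial y'_{,cd}}=0$$

for all covectors $v$ and all fields $y,y'$. Equivalently, every symbol $T^i$ of $D^i$ is annihilated by $v_j\cdot\partial/\partial v_h$ for all $j\neq h$. For two covectors in the same curvature direction this holds automatically.

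Conservation says that $A_iT^i$ is also annihilated by $v_j\cdot\partial/\partial A$. So $A_iT^i$ is a highest weight vector of weight $(2,\dots,2,1)$ for the group $GL(w+1)$ that mixes $v_1,\dots,v_w,A$. By $GL\times GL$ duality [13], such polynomials are exactly the linear combinations of products of a $(w+1)$-rowed minor of $(v_1,\dots,v_w,A)$ with a $w$-rowed minor of $(v_1,\dots,v_w)$. These are the symbols of skew forms. The coefficients can be chosen equivariantly as in Lemma 1.

Conversely, the symbols of a skew form are such combinations, and so satisfy the required condition. ■

We shall also use a standard homotopy formula (see [8,12]), in a form that keeps track of the order.

**Lemma 3:** On a space of dimension $\ge2$, let $\Lambda(\psi)$ be a form of degree one less than the dimension. Suppose that it depends linearly on $\psi$ and its first two derivatives, and is closed for all $\psi$. Then it can be written as

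$$\Lambda(\psi)=\nabla\psi_a\wedge N^a+\psi_aM^a+\psi M .$$

For any such expression,

$$\Lambda(\psi)=d(\psi_aN^a+\psi N),\qquad N:=\tfrac12\iota_a(M^a-\nabla N^a), \tag{7}$$

where $\iota_a$ is contraction with the frame vector dual to $e^a$.

**Proof:** The third-order terms of $d\Lambda=0$, together with (5), give the first assertion. The form $\Lambda(\psi)-d(\psi_aN^a)$ is closed and of first order in $\psi$. Its leading symbol is therefore annihilated by $v\wedge$, so $M^a-\nabla N^a=e^a\wedge N$, with $N$ as in (7). After subtracting $d(\psi N)$ we are left with $\psi$ times a fixed form. This is closed for all $\psi$ only if it vanishes. ■

## Section 3: The Construction of the Even Currents

Put $m:=n-2$. Introduce auxiliary frame variables $\eta_a$ that anticommute with each other and with one-forms, and omit wedge signs. Define

$$t:=e^a\eta_a,\qquad s^I:=(\nabla p^{Ia})\eta_a,\qquad r:=\tfrac12R^{ab}\eta_a\eta_b,$$
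$$\pi^I:=p^{Ia}\eta_a,\qquad \rho^I:=R^{ab}p^I_b\eta_a,\qquad \nu^{IJ}:=p^{Ia}\nabla p^J_a . \tag{8}$$

The elements $t,s^I,r$ commute. We assign them the weights $1,1,2$, and write $\partial_t,\partial_I,\partial_r$ for the corresponding derivatives. A *polynomial* will now mean a polynomial in $t,s^I,r$ of definite weight, whose coefficients are functions of $\varphi,\xi,X,Y,Z$. Let $\langle\,\cdot\,\rangle$ be the coefficient of $\eta_1\cdots\eta_n$, and set

$$[\,\cdot\,]:=\langle\,\cdot\;\pi^1\pi^2\rangle .$$

By (4) we have $\nabla t=\nabla r=0$, $\nabla\pi^I=s^I$, $\nabla s^I=\rho^I$ and $dX^{IJ}=\nu^{IJ}+\nu^{JI}$.

The derivation $p^I_a\,\partial/\partial\eta_a$ sends $t,s^J,r$ to $-d\varphi^I,-\nu^{IJ},-\rho^I$, and sends $\pi^1\pi^2$ to $\sigma^I:=X^{I1}\pi^2-X^{I2}\pi^1$. If $W$ has weight $m+1$, then $W\pi^1\pi^2=0$, since it has degree $n+1$ in $\eta$. Applying the derivation gives

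$$\langle W\sigma^I\rangle=[\,d\varphi^I\partial_tW+\nu^{IJ}\partial_JW+\rho^I\partial_rW\,]. \tag{9}$$

For the rest of this section we work over a regular domain $U$. Since $s^1\pi^2-s^2\pi^1=X_{IJ}s^J\sigma^I$, a polynomial $P$ of weight $m$ satisfies

$$d[P]=[\,d\varphi^IP_{,I}+2\nu^{IJ}P_{,IJ}+\rho^I\partial_IP\,]+\langle X_{IJ}s^JP\,\sigma^I\rangle. \tag{10}$$

We call the plane spanned by $p^1,p^2$ *normal*, and its orthogonal complement *tangent*. The latter is tangent to the level sets of $(\varphi,\xi)$, and Greek indices refer to it. The stabilizer of $(p^1,p^2)$ in $O(g)$ is the orthogonal group $H$ of the tangent subspace.

**Lemma 4:** Let $\mathcal B$ be an even form satisfying the hypotheses of Lemma 1. If it has degree $n-2$, then $\mathcal B=[P]$ with $P$ of weight $m$. If it has degree $n-1$, then

$$\mathcal B=[\,d\varphi^IV_I+\nu^{IJ}N_{IJ}+\rho^IS_I\,], \tag{11}$$

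where $V_I,N_{IJ}$ have weight $m$ and $S_I$ has weight $m-1$. The polynomials $P,V_I,N_{IJ},S_I$ are unique, and they are determined by the values of $\mathcal B$ on the warped products (12) below.

**Proof:** Split the generators in Lemma 1 into normal and tangent components. We obtain:

- $e^\alpha$, $\nabla p^{I\alpha}$ and $R^{\alpha\beta}$, whose degree equals their number of tangent indices;
- $d\varphi^I$, $\nu^{IJ}$ and $R^{\alpha b}p^I_b$, whose degree exceeds that number by one;
- $R^{ab}p^1_ap^2_b$, whose degree exceeds it by two.

An even form transforms under $H$ with the determinant. By the first fundamental theorem of invariant theory [14], its tangent indices are contracted with one $m$-index permutation symbol and some number $j$ of metrics. This uses $m+2j$ indices, so $j=0$ in degrees $m$ and $m+1$. In degree $m$ only the first kind of generator occurs. In degree $m+1$ there is also exactly one factor of the second kind. Since $\pi^1\pi^2$ removes the normal components of $\eta$, these are the stated forms.

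Now consider

$$g=X_{IJ}(x)\,dx^Idx^J+u(x)^2h,\qquad\varphi^I=x^I, \tag{12}$$

where $x=(x^1,x^2)$, $(x,X(x))\in U$, $u>0$, and $h$ is an $m$-dimensional metric of constant curvature $c$ and suitable signature. Let $t_0:=u^{-1}e^\alpha\eta_\alpha$, $y^I:=X^{IJ}u_{,J}$ and $|y|^2:=X_{IJ}y^Iy^J$. Modulo the normal components of $\eta$, the usual warped product formulas give

$$t=ut_0,\qquad s^I=y^It_0,\qquad r=\tfrac12(|y|^2-c)\,t_0^2,$$
$$\nu^{IJ}=-X^{IK}\Gamma^J_{KL}dx^L,\qquad \rho^I=X^{IK}u_{|KL}\,dx^L\,t_0. \tag{13}$$

Here $\Gamma$ and the bar refer to the two-dimensional metric. Also $[t_0^m]=C|\Delta|^{1/2}\mathrm{vol}_h$, with $C$ a non-zero constant. Therefore

$$[P]=C|\Delta|^{1/2}P\big(u,y,\tfrac12(|y|^2-c)\big)\,\mathrm{vol}_h, \tag{14}$$

and (11) becomes $\chi\wedge\mathrm{vol}_h$, where

$$\chi=C|\Delta|^{1/2}\big(V_Idx^I-N_{IJ}X^{IK}\Gamma^J_{KL}dx^L+S_IX^{IK}u_{|KL}dx^L\big). \tag{15}$$

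The polynomials in (15) have the same arguments as in (14). At a point, $u>0$, $y^I$, $c$ and the symmetric arrays $\Gamma^J_{KL}$, $u_{|KL}$ can be prescribed independently. So (14) and (15) determine the polynomials, and show that their coefficients are smooth. ■

When $n$ is even, define

$$\mathcal E:=|\Delta|^{-1/2}\big[(r-\tfrac12X_{IJ}s^Is^J)^{m/2}\big]. \tag{16}$$

By (14), on warped products this equals $C(-c/2)^{m/2}\mathrm{vol}_h$, which is closed. By (9) and (10), $d\mathcal E$ has the form (11), so Lemma 4 gives $d\mathcal E=0$ identically. The Gauss equation identifies $\mathcal E$ with a multiple of the Euler form of the bundle tangent to the level sets. It is a codimension two analogue of the Euler current of Golkar, Roberts and Son [15].

Let $\mathcal J$ be any even conserved current. It has the form (11), and its one-form $\chi$ is closed for all $X(x)$, $u(x)$ and $c$. By (15),

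$$\chi=\sum_\ell c^\ell\chi_\ell,$$

where $\chi_\ell$ is a homogeneous polynomial of degree $m-2\ell$ in $u$ and its first two derivatives, and is affine in the first derivatives of $X$. Each $\chi_\ell$ is closed.

Suppose first that $m>2\ell$. Apply Lemma 3, in the $x$-plane, to the linearization of $\chi_\ell$ with respect to $u$, and then put $\psi=u$. Euler's identity gives $\chi_\ell=d\Psi_\ell$. Here $\Psi_\ell$ is a homogeneous polynomial of degree $m-2\ell$ in $u$ and its derivatives, with coefficients depending on $x$, $X$ and finitely many derivatives of $X$. Now $d$ raises the highest order of each field by one, while $\chi_\ell$ contains no second derivatives of $X$ and no third derivatives of $u$. Hence $\Psi_\ell$ depends only on $x,X,u,u_{,I}$. By (14) there is a polynomial $P$ of weight $m$ such that, on warped products,

$$[P]=\sum_{2\ell<m}c^\ell\Psi_\ell\,\mathrm{vol}_h .$$

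Suppose next that $m=2\ell$. Then $\chi_\ell=(\alpha_K+\alpha^L_{KA}X^A{}_{,L})dx^K$, where $X^A=(X,Y,Z)$ and the coefficients are functions on $U$. The second derivative terms of $d\chi_\ell=0$ force $\alpha^L_{KA}=\alpha_A\delta^L_K$. So $\chi_\ell$ is the pull-back of a one-form on $U$ by $x\mapsto(x,X(x))$. That one-form is closed, because the tangent planes to such graphs are dense among all two-planes.

Let $\alpha$ be this one-form divided by $C(-\frac12)^{m/2}$. Then $\mathcal J$ and $d[P]+\alpha\wedge\mathcal E$ agree on warped products. Both have the form (11), so they are equal by Lemma 4.

Finally, a homogeneous $\Psi_\ell$ of positive degree with $d\Psi_\ell=0$ must vanish. We have therefore proved

**Theorem 2:** The even conserved currents over a regular domain $U$ are precisely

$$\mathcal J=d[P]+\alpha\wedge\mathcal E, \tag{17}$$

where $P$ is an arbitrary polynomial of weight $n-2$ and $\alpha$ is a closed one-form on $U$. The last term is absent when $n$ is odd, and then $P$ is unique. When $n$ is even, (17) vanishes if and only if $[P]=f\mathcal E$ and $\alpha=-df$ for some function $f$ on $U$. In particular, $\mathcal J$ determines the de Rham class of $\alpha$. ■

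We now impose the condition that the other field equations be of second order.

**Lemma 5:** The current $d[P]$ is admissible if and only if $F\wedge[P]=(\mathcal L_0+\dots+\mathcal L_{n-2})\,d^nx$, with coefficient functions satisfying (2) and (3).

**Proof:** Dualize the skew indices in (6). An even skew form is then a sum of terms $\langle G\,s^{I_1}\cdots s^{I_k}r^\ell\rangle$, where $G$ is $H$-invariant and has degree $n-1-w$ in $e$ and $n-w$ in $\eta$. The $H$-invariants are generated by $t$, $d\varphi^I$ and $\pi^I$. So $G$ is a combination of terms $t^j\sigma^I$ and $t^jd\varphi^I\pi^1\pi^2$. The even skew forms are consequently those of the form

$$\langle W_I\sigma^I\rangle+[d\varphi^IV_I].$$

By (9) and the uniqueness in Lemma 4, the form (11) is skew exactly when $N_{IJ}=\partial_JW_I$ and $S_I=\partial_rW_I$ for some polynomials $W_I$.

The last term of (10) is skew. So by Lemma 2, $d[P]$ is admissible exactly when we can solve $\partial_JW_I=2P_{,IJ}$ and $\partial_rW_I=\partial_IP$. The integrability conditions are

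$$\partial_LP_{,IJ}=\partial_JP_{,IL},\qquad 2\partial_rP_{,IJ}=\partial_I\partial_JP. \tag{18}$$

Write, with symmetric coefficients,

$$P=\sum_{w=0}^m t^{m-w}\sum_{k+2\ell=w}\frac{2^{\lfloor k/2\rfloor}}{k!\,\ell!}\,K^{(w)}_{I_1\dots I_k}s^{I_1}\cdots s^{I_k}r^\ell. \tag{19}$$

The second equation in (18) is (2). The first says that $K^{(w)}_{I_1\dots I_k,IJ}$ is totally symmetric whenever $k\ge1$. For $k=1$ and $k=2$ this is (3), and the higher cases follow by differentiation.

It remains to return to tensor notation. We have

$$\pi^1\pi^2=\omega^{ab}\eta_a\eta_b,\qquad s^I=\varphi^I{}_c{}^d\,e^c\eta_d,\qquad r=-\tfrac14R_{cc'}{}^{dd'}(e^c\eta_d)(e^{c'}\eta_{d'}),$$

and $2^{\lfloor k/2\rfloor}(-\frac14)^\ell=(-\frac14)^{\lfloor w/2\rfloor}(-8)^{\lfloor k/2\rfloor}$. So the $w$-th term of (19) contributes a non-zero constant multiple of $\mathcal L_w\,d^nx$ to $F\wedge[P]$. We absorb the constant into $K^{(w)}$. ■

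## Section 4: The Proof of the Classification

The odd currents are described by the following lemma, which is proved in the Appendix.

**Lemma 6:** An odd admissible current over a regular domain vanishes if $n\geq5$. If $n=4$, it equals $\zeta\wedge d\varphi\wedge d\xi$ for a unique $\zeta=\zeta_1dX+\zeta_2dY+\zeta_3dZ$, and $\zeta$ is closed when $\varphi,\xi$ are held fixed.

**Proof of Theorem 1:** The current of $\mathcal L_{\rm odd}$ is admissible, because this Lagrangian is gauge invariant and of first order. The currents of the $\mathcal L_w$ are admissible where $\Delta\ne0$ by Lemma 5, and in case (a) they are admissible everywhere by continuity. It remains to prove the converse.

*Case (b).* The form $\alpha$ in (17) is exact, say $\alpha=df$. So the even part of the current is $d([P]+f\mathcal E)$, and Lemma 5 applies. For the odd part, integrate $\zeta$ along paths in $U''$ from a fixed base point. This gives a smooth function $\widetilde K$ such that the odd part is $d(\widetilde K\,d\varphi\wedge d\xi)$. Up to normalization, this is the current of $\mathcal L_{\rm odd}$.

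*Case (a).* We begin with two facts about smooth functions.

(i) Let $p^1,p^2$ range over a space of dimension at least three, with any further variables as parameters. Suppose that $f$ is smooth on a dense open set, and that $f\,p^1\wedge p^2$ extends smoothly. Then $f$ extends smoothly.

Indeed, the extension is annihilated by $p^1\wedge$ and $p^2\wedge$. For $q=w=2$, (5) asserts the exactness of a sequence of free modules over a polynomial ring. Germs of smooth functions are flat over analytic germs by Malgrange's theorem [16], and hence flat over polynomials. So the sequence remains exact for smooth germs, which proves (i).

(ii) A smooth $SO(g)$-invariant function of $\varphi^I,p^I_a$ is a smooth function of $\varphi,\xi,X,Y,Z$.

These five functions generate the polynomial invariants. By Luna's theorem [17], a smooth function that is constant on the fibres of a set of generators of the invariants of a completely reducible representation is a smooth function of those generators. So it suffices to check constancy on the fibres. Boosts can shrink the radical of the span of $p^1,p^2$ to zero. Thus each orbit closure contains a pair with non-degenerate span. By Witt's theorem, two such pairs with the same $X^{IJ}$ are related by $SO(g)$. This proves (ii).

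Now let $\mathcal J$ be even and admissible, and write it as in Lemma 1. It vanishes when $\varphi^I\equiv0$. For then it is an even invariant of degree $n-1$ in $e^a$ and $R_{ab}$, which carry too few indices for a permutation symbol.

Apply Lemma 3 to the linearization of $\mathcal J$ with respect to $\varphi^I$. For $N^a_I$ take the derivative of the polynomial $\mathcal J$ with respect to the generator $\nabla p^I_a$. By (4), $\nabla N^a_I$ is of second order, and hence so is $N_I$. Integrating along the fields $\tau\varphi^I$ gives

$$\mathcal J=d\mathcal B,\qquad \mathcal B:=\int_0^1\big(p^I_a\,N^a_I[\tau\varphi]+\varphi^I\,N_I[\tau\varphi]\big)\,d\tau. \tag{20}$$

The form $\mathcal B$ is a smooth, even, second-order concomitant. By Lemmas 1 and 4, $\mathcal B=[P]$ wherever $\Delta\ne0$.

Evaluate $\mathcal B$ at $\varphi^I_{ab}=\lambda^Ig_{ab}$ and $R^{ab}=\mu\,e^a\wedge e^b$. The result is

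$$P(1,\lambda,-\tfrac12\mu)\,[t^m],$$

and $[t^m]$ is a non-zero constant times the dual of $p^1\wedge p^2$. By (i) and (ii), every coefficient of $P$ extends to a smooth function on $\mathbb R^5$. Lemma 5 now gives the required Lagrangian where $\Delta\neq0$, and hence everywhere by continuity.

Finally let $\mathcal J$ be odd and admissible. By Lemma 6 and continuity we may assume $n=4$. Where $\Delta\ne0$, write $\zeta=\zeta^a_I(\varphi,p)\nabla p^I_a$. Take the Hessian of $\varphi^I$ to be $e^c\otimes e^c$, and the other Hessian to be zero. This shows that $\zeta^c_I\,e^c\wedge d\varphi\wedge d\xi$ (no sum on $c$) extends smoothly. Applying (i) in the three directions other than $c$, we see that $\zeta^c_I$ extends smoothly.

For fixed $\varphi,\xi$, the one-form $\zeta^a_I\,dp^I_a$ is therefore smooth, invariant and closed on the whole space of gradients. It is the differential of the invariant function

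$$\widetilde K:=\int_0^1\zeta^a_I(\varphi,\tau p)\,p^I_a\,d\tau .$$

So $\mathcal J=d(\widetilde K\,d\varphi\wedge d\xi)$, and (ii) completes the proof. ■

## Section 5: Consequences and Limits of the Classification

In Lorentzian signature there are two maximal regular domains. The one on which the gradients span a spacelike plane is convex, so Theorem 1 applies to it. The other is

$$U_-:=\mathbb R^2\times\{\Delta<0\},$$

on which they span a timelike plane. Since $(X-Y)^2+4Z^2=(X+Y)^2-4\Delta$, the angle

$$\theta:=\arg(X-Y+2iZ)$$

is locally defined on $U_-$. This domain retracts onto a circle, and $d\theta$ generates its first cohomology.

The multivalued function $K=\theta/\sqrt{-\Delta}$ is a BST function. To see this, put $T=\frac12(X+Y)$ and $x=\frac12(X-Y)$. The first equation in (3) becomes the wave equation $K_{TT}=K_{xx}+K_{ZZ}$, and $-\Delta=x^2+Z^2-T^2$. The function $(-\Delta)^{-1/2}$ is a rotationally symmetric solution. The angle $\theta$ is harmonic in the $(x,Z)$-plane, with gradient orthogonal to the radial direction. So their product is also a solution.

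For $n$ even, let $\mathcal J_\theta$ be the locally defined current of $\mathcal L_{n-2}$ with this $K$. Since $d\mathcal E=0$, the polynomial in (16) satisfies (18). It is therefore, up to a constant, the polynomial (19) generated by $(-\Delta)^{-1/2}$. By the Leibniz rule, the superpotential of $\mathcal J_\theta$ is a non-zero constant times $\theta\mathcal E+[P']$, where $P'$ contains only derivatives of $\theta$. After normalization,

$$\mathcal J_\theta=d\theta\wedge\mathcal E+d[P'].$$

This current is single-valued and admissible on $U_-$. When $n=4$, so is $f(\varphi,\xi)\,d\theta\wedge d\varphi\wedge d\xi$, which comes locally from $\mathcal L_{\rm odd}$.

Given any admissible current on $U_-$, we can subtract unique multiples of these two currents so that the forms $\alpha$ and $\zeta$ have zero periods. The argument for case (b) of Theorem 1 then applies. Conversely, currents of Lagrangians with single-valued coefficients have zero periods, by Theorem 2 and Lemma 6. This establishes

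**Theorem 3:** In Lorentzian signature, the admissible currents over $U_-$ are the currents of $\mathcal L_0+\dots+\mathcal L_{n-2}+\mathcal L_{\rm odd}$, with coefficient functions smooth on $U_-$, plus

$$b\,\mathcal J_\theta\quad(n\text{ even})\qquad\text{and}\qquad f(\varphi,\xi)\,d\theta\wedge d\varphi\wedge d\xi\quad(n=4).$$

The constant $b$ and the smooth function $f$ are arbitrary, and are uniquely determined by the current. Unless both vanish, the current does not come from such a Lagrangian with single-valued coefficient functions. ■

Thus the Conjecture is false if it is read as a global statement on $U_-$. The second exception is of first degree in the second derivatives, so Theorem 2 of [1] also needs a proviso about the domain.

We end with three remarks.

First, consider a four-dimensional, second-order, variational, charge conserving theory, smooth for all values of the fields. Suppose that its vector equation is $\gamma g^{1/2}F^{ij}{}_{|j}+D^i=0$, with $D^i$ independent of $A_i$ and its derivatives. By Theorem 1 and the decomposition in Section 1, its field equations come from

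$$\gamma L_M+L_{01}+L_{03}+L_{15}'+L_*'+L_{BS T},$$

where $L_{BST}$ is a bi-scalar-tensor Lagrangian with second-order field equations. Maxwell's equations are then recovered automatically when the scalars are constant. By (10), the quartic terms left open in equation (123) of [1] do not occur.

Second, conservation alone is enough in the first degree case of [1], but it is not enough in general. For $n=4$, the polynomial $P$ in Theorem 2 has seven arbitrary coefficient functions, those of $t^2$, $ts^I$, $s^Is^J$ and $r$. For example, $P=Xr$ gives a conserved second-order current that violates (18).

Third, we have not treated vector equations whose source depends on $F_{ab}$, or theories with more than two scalars. Nor have we determined the general form of $L_{BST}$.

## Appendix: Determining the Odd Currents

Here we prove Lemma 6. By Lemma 2, an odd admissible current is a sum of terms (6) with $Q$ skew and $H$-invariant. So $Q^{a_1\dots a_w}$ is a combination of products of $d\varphi^I$, $p^{Ia}$ and $e^a$. Terms containing $e^a$ vanish by (4). There are only two gradients, so $w\le2$ and $n-1-w\le2$. Hence $\mathcal J=0$ for $n\ge6$.

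For $n=4,5$, put $\varrho:=R^{ab}p^1_ap^2_b$. Then

$$\mathcal J=\beta_{IJ}\wedge\nu^{1I}\wedge\nu^{2J}+\beta\wedge\varrho+c_{IJ}\,\nu^{IJ}\wedge d\varphi\wedge d\xi. \tag{21}$$

Here $\beta_{IJ}=\beta_{JI}$ and $\beta$ are $(n-3)$-forms built from $d\varphi$ and $d\xi$, and the last term occurs only for $n=4$. From (4),

$$d\nu^{11}=d\nu^{22}=0,\qquad d\nu^{12}=-d\nu^{21}=\nabla p^1_a\wedge\nabla p^{2a}+\varrho .$$

We evaluate $d\mathcal J=0$ for three choices of second derivatives.

*Step 1.* Take zero curvature and $\varphi^I_{ab}=z^I_az^I_b+\lambda^Iv_av_b$ (no sum on $I$), where $z^1,z^2$ are tangent covectors. Then $\nu^{IJ}=\lambda^J(p^I\cdot v)\,v$. The part of $d\mathcal J$ that is quadratic in each $z^I$ and linear in $\lambda$ comes only from the first term of (21). It gives

$$(z^1\cdot z^2)(p^I\cdot v)\,\beta_{IJ}\wedge v\wedge z^1\wedge z^2=0 .$$

For $n=5$ the tangent subspace is three-dimensional, and generic choices of $v,z^1,z^2$ give $\beta_{IJ}=0$.

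For $n=4$ take $v$ normal. For each $J$, every normal covector is an eigenvector of the linear map $v\mapsto(p^I\cdot v)\beta_{IJ}$. That map is therefore a multiple $\mu_J$ of the identity, which means that $\beta_{IJ}=\mu_JX_{IK}d\varphi^K$. Symmetry in $I,J$ then forces $\mu_J=0$.

*Step 2.* Take $\varphi_{ab}=z_az_b$ with $z$ tangent, $\xi_{ab}=0$, and $R_{abcd}=b_{ab}b_{cd}$ with $b=v\wedge v'$. The terms of $d\mathcal J$ involving both $z$ and $b$ give

$$(b_{ac}z^ap^{2c})\,\beta\wedge v\wedge v'\wedge z=0 .$$

For $z\neq0$ the first factor is a non-zero polynomial in $v,v'$. Hence $\beta\wedge z=0$, and so $\beta=0$. This settles the case $n=5$.

*Step 3.* Let $n=4$. With both Hessians zero we obtain $(c_{12}-c_{21})\,\varrho\wedge d\varphi\wedge d\xi=0$, so $c_{IJ}$ is symmetric. Thus

$$\mathcal J=\zeta\wedge d\varphi\wedge d\xi,\qquad \zeta=\tfrac12c_{IJ}\,dX^{IJ}.$$

The tangent parts of $dX$, $dY$ and $dZ$ can be prescribed arbitrarily through the mixed components of the Hessians. Therefore $\zeta$ is unique, and $d\mathcal J=0$ holds exactly when $\zeta$ is closed at fixed $\varphi,\xi$. ■
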